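\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Saari's homographic conjecture for $n$ bodies]{Saari's Homographic Conjecture for $n$ Bodies: Positive Energy and Eccentric Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Saari's homographic conjecture for any number of bodies, any masses, and potentials of degree $-a$ with $0<a<2$. For $a\ne1$ we prove it for all solutions of positive energy. In the Newtonian case we prove it when the energy times the squared angular momentum is large, and also near every homographic solution that is neither circular, parabolic, nor homothetic. Moreover, in the plane and in space, each central configuration is the limit shape of at most finitely many Newtonian counterexamples of positive energy. At arbitrary energy, only finitely many solutions of constant configurational measure pass through a given non-central configuration. Both counts are up to symmetry.
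\end{abstract}

\maketitle

\section{Introduction}

Saari conjectured in 1970 that a Newtonian $n$-body motion with constant moment of inertia $I$ must be a relative equilibrium \cite{S70}. This is known for three bodies, by work of McCord \cite{Mc} and Moeckel \cite{Mo}, and for collinear motions \cite{DPS}. Mitra and Cao recently gave a computer-assisted proof for four equal masses in the plane \cite{MC}.

Saari later proposed a stronger statement \cite{S05}. For a potential $U$ of degree $-a$, the configurational measure $\mu=UI^{a/2}$ depends only on the shape formed by the bodies. The homographic conjecture says that the shape cannot change while $\mu$ stays constant.

Diacu, Fujiwara, P\'erez-Chavela, and Santoprete \cite[Theorem 5]{DFPS} proved this for three bodies in the plane with $0<a<2$ and energy $H\ge0$, provided that $\mu$ is not the value taken at a rectilinear central configuration. They report an argument of Albouy and Chenciner, based on Chazy's expansion, that gives the corresponding statement for any $n$. The critical values of $\mu$ are the difficult case, and \cite[Theorem 6]{DFPS} treats them only for three equal Newtonian masses. Fujiwara, Fukuda, Ozaki, and Taniguchi then settled the planar three-body problem for all masses and $a=1,2$ \cite{FFOT}. For $n\ge4$ we know of no established result on the critical levels beyond the collinear and collision cases. (The preprints arXiv:2212.09718 and arXiv:2212.10148 announce general proofs of the two conjectures. We have not been able to verify them and do not use them.)

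All our results hold for every $n$ and all positive masses. Theorem 1 proves the conjecture for $H>0$, critical levels included, for every $a\ne1$ in $(0,2)$ and in every dimension. The next three theorems concern $a=1$. Theorem 2 proves the conjecture whenever $H|C|^2$ exceeds a constant that depends on the masses, $C$ being the angular momentum. Theorem 3 shows that, in the plane and in space, at most finitely many counterexamples with $H>0$ are asymptotic to a given central configuration, up to symmetry. Theorem 4 proves the conjecture near every homographic solution of eccentricity other than $0$ and $1$. It includes negative energies and needs no non-degeneracy assumption. Finally, Theorem 5, valid for $0<a<2$ and all energies, shows that at a non-central planar or spatial configuration only finitely many velocities, up to symmetry, keep $\mu$ constant. For these exponents it extends \cite[Theorem 7]{DFPS}.

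These results fall short of the full conjecture. We do not show that the finite sets in Theorems 3 and 5 are empty, and for $H\le0$ we have only Theorems 4 and 5.

Our main tool is continuation in complex time. In the imaginary direction the force dies out exponentially while a small change of shape grows exponentially. This reduces the question to free motion, where the positivity of the masses decides it. Continuation to unphysical regions was used, in a different way, in \cite{FFOT, MC}. The equations for Gram matrices go back to Lagrange and to Albouy and Chenciner \cite{AC}. A finiteness statement like Theorem 5, for four equal masses in the plane and constant $I$, is a step in \cite{MC}.

Sections \ref{not} and \ref{evol} set up the equations, and Section \ref{free} deals with free motion. Theorem 1 is proved in Section \ref{one}. Section \ref{cx} contains the continuation lemma, which leads to Theorems 2 and 3 in Section \ref{two}. Section \ref{gen} proves Theorems 4 and 5.

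\section{Notations and definitions}\label{not}

Throughout, $0<a<2$. Consider masses $m_k>0$ at positions $q_k\in\mathbb R^d$, with $\sum m_kq_k=0$. For a pair $\alpha=\{j,k\}$ put $m_\alpha=m_jm_k$ and $r_\alpha=|q_j-q_k|$, and let
\[
U=\frac1a\sum_\alpha \frac{m_\alpha}{r_\alpha^{a}},\qquad I=\sum m_k|q_k|^2,\qquad \mu=UI^{a/2}.
\]
A solution is \emph{homographic} if all the ratios $r_\alpha^2/I$ are constant.

\begin{conjecture}[Saari]
Every solution with constant $\mu$ is homographic.
\end{conjecture}

The matrix with columns $\sqrt{m_k}\,q_k$ annihilates the vector $(\sqrt{m_k})_k$. Restricting it to the orthogonal hyperplane, in an orthonormal basis, we regard a configuration as a $d\times(n-1)$ matrix $q$. Then $I=|q|^2$ for the inner product $\langle q,v\rangle=\tr q^Tv$. There are vectors $f_\alpha$ with $q_j-q_k=qf_\alpha$, so $r_\alpha^2=f_\alpha^T\Gamma f_\alpha$, where $\Gamma=q^Tq$. By polarisation,
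\begin{equation}\label{pol}
N=N^T \text{ and } f_\alpha^TNf_\alpha=0\text{ for all }\alpha\quad\Longrightarrow\quad N=0 .
\end{equation}
We view $U$ as a function of $q$ or of $\Gamma$. With $A(\Gamma)=\sum m_\alpha r_\alpha^{-a-2}f_\alpha f_\alpha^T$ we have
\[
dU=-\tfrac12\tr(A\,d\Gamma),\qquad \tr (A\Gamma)=aU .
\]
The equations of motion are $\ddot q=-qA$, and the energy is $H=\frac12|\dot q|^2-U$. The \emph{scaling} $q(t)\mapsto kq(k^{-1-a/2}t)$ maps solutions to solutions and preserves $\mu$.

We extend $U$ and $A$ holomorphically near real collision-free points. For complex matrices, transposition involves no conjugation, and $|\cdot|$ is the Hermitian norm. The letter $K$ denotes constants, which may change from line to line but never depend on the index of a sequence.

\section{Evolution of size and shape}\label{evol}

The quantity $B=I|\dot q|^2-\langle q,\dot q\rangle^2\ge0$ satisfies Saari's relation $\dot B=2I^{1-a/2}\dot\mu$. For $d\le3$, Sundman's inequality reads $B\ge|C|^2$. From now on $\mu$, and hence $B$, is constant. Put
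\[
y=I^{-1/2},\qquad Q=yq,\qquad d\tau=dt/I,
\]
and denote $d/d\tau$ by a prime. Then $\dot q=yQ'-y'Q$ and $\ddot q=y^2(yQ''-y''Q)$. It follows that $|Q|=1$, $|Q'|^2=B$, and
\begin{gather}
y''+By=a\mu y^{a-1},\qquad y'^2+By^2=2H+2\mu y^a,\label{y}\\
Q''+BQ=\lambda\,G(Q),\qquad \lambda=y^{a-2},\label{Q}
\end{gather}
where
\[
G(Q)=-QM,\qquad M=A(Q^TQ)-a\mu\,\mathrm{Id}.
\]
A configuration with $|Q|=1$ and $U(Q)=\mu$ is \emph{central} if $G(Q)=0$. If $B=0$, then $Q$ is constant and the solution is homographic.

Let $X=(\Gamma,P,D)=(Q^TQ,\ Q^TQ',\ Q'^TQ')$ and $S=P+P^T$. Equation (\ref{Q}) gives
\begin{equation}\label{X}
X'=L_BX+\lambda F(X),
\end{equation}
where
\[
L_BX=(S,\ D-B\Gamma,\ -BS),\qquad F(X)=-(0,\ \Gamma M,\ MP+P^TM).
\]
We also consider (\ref{X}) for complex $B$ and complex triples $X$ with $\Gamma$ and $D$ symmetric. Note that $F(X)=0$ when $Q$ is central, whatever $Q'$ is.

By \emph{rescaling with the factor} $\nu\in\mathbb C\setminus\{0\}$ we mean taking $\theta=\nu\tau$ as time and replacing $P,D,B,\lambda$ by $P/\nu,D/\nu^2,B/\nu^2,\lambda/\nu^2$. This preserves the form of (\ref{X}).

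Write $L=L_1$. A direct computation gives $L^3=-4L$, so $L$ is diagonalisable with eigenvalues $0,\pm2i$. The eigenvectors for $\pm2i$ are the triples $(N,\pm iN,-N)$ with $N$ symmetric.

We measure the size of a velocity by $\rho=|S|+|D|^{1/2}$. For real velocities and $|Q|=1$ we clearly have $|P|\le K\rho$. The following complex version is the only place where our proofs use the dimension.

\begin{lemma}\label{dim}
Let $d\le3$ and let $Q_0\neq0$ be real. There is a $K$ such that, for every complex $d\times(n-1)$ matrix $v$, the matrices $P=Q_0^Tv$ and $D=v^Tv$ satisfy $|P|\le K\rho$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $Q_0$. After a rotation, the first $r$ rows of $Q_0$ form a matrix $Q_1$ and the others vanish. Split $v$ accordingly into $v_1$ and $v_2$. Then $P=Q_1^Tv_1$ and $D=v_1^Tv_1+v_2^Tv_2$.

If the lemma fails, there is a sequence with $|v_1|=1$, $S\to0$, and $D\to0$. For a limit $v_1$, the matrix $Q_1^Tv_1$ is antisymmetric. Hence $v_1$ vanishes on $\ker Q_1$, and $v_1=\Omega Q_1$ with $\Omega\ne0$ antisymmetric of size $r$. In particular $r\ge2$. Since $v_1^Tv_1=-\lim v_2^Tv_2$, the rank of $\Omega^2$ is at most $3-r$. But for $r=2$ this rank is $2$, and for $r=3$ we have $\Omega^2=\omega\omega^T-(\omega^T\omega)\,\mathrm{Id}\neq0$, where $\omega\ne0$ is the axial vector of $\Omega$.
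\end{proof}

\section{Free motions of constant configurational measure}\label{free}

\begin{lemma}\label{indep}
Let $p_0$ and $p_\alpha$ be complex polynomials of degree at most two, equal to $1$ at $x=0$, and let $u_\alpha>0$. If
\[
\sum u_\alpha\, p_\alpha(x)^{-a/2}=\Big(\sum u_\alpha\Big)p_0(x)^{-a/2}
\]
near $x=0$, then $p_\alpha=p_0$ for all $\alpha$.
\end{lemma}

\begin{proof}
Since the $u_\alpha$ are positive, it suffices to show that the germs $p^{-a/2}$ of distinct polynomials of this kind are linearly independent. Take a relation among them with all coefficients non-zero.

Suppose some $p$ has a simple root $x_0$. Continuation around $x_0$ multiplies a term by $1$, $e^{-\pi ia}$, or $e^{-2\pi ia}$, according to the multiplicity of $x_0$. The second factor differs from the other two, so the terms with a simple root at $x_0$ sum to zero by themselves. Dividing by $(1-x/x_0)^{-a/2}$, we get a relation among functions $(1-\beta x)^{-a/2}$ with distinct $\beta$. If no $p$ has a simple root, the original relation is one among functions $(1-\beta x)^{-a}$ with distinct $\beta$. In both cases the Taylor coefficients form a Vandermonde system, which has only the zero solution.
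\end{proof}

We call the solutions of $X'=L_BX$ \emph{free}. With $c(\tau)=\cos\sqrt B\tau$ and $s(\tau)=\sin(\sqrt B\tau)/\sqrt B$, which are entire in $B$, a free solution satisfies
\begin{equation}\label{freeG}
\Gamma=c^2\,\Gamma_0+cs\,S_0+s^2D_0=\Gamma_0+cs\,S_0+s^2(D_0-B\Gamma_0).
\end{equation}

\begin{lemma}\label{freelem}
Consider a free solution, with complex $B,P_0,D_0$, such that $\Gamma_0$ is the Gram matrix of a real collision-free configuration. If $U(\Gamma)$ is constant, then $S_0=0$ and $D_0=B\Gamma_0$. That is, $L_BX(0)=0$.
\end{lemma}

\begin{proof}
Use $x=s/c$ as variable, so that $c^2=1/(1+Bx^2)$. By (\ref{freeG}),
\[
r_\alpha^2=\frac{f_\alpha^T(\Gamma_0+xS_0+x^2D_0)f_\alpha}{1+Bx^2}.
\]
By Lemma \ref{indep}, the numerator equals $r_\alpha^2(0)(1+Bx^2)$. Now apply (\ref{pol}).
\end{proof}

\section{Saari's homographic conjecture for positive energy, I}\label{one}

For $H>0$ we use scaling to arrange that $H=1/2$. The fact that the limit shape below is central is the observation of Albouy and Chenciner mentioned in the Introduction.

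\begin{lemma}\label{limit}
Consider a solution with constant $\mu$, $H=1/2$, and $B>0$. We can choose $\tau$ so that $\tau\to0^+$ as $t\to-\infty$. Then $y\to0$, $y'\to1$, $Q$ tends to a central configuration $Q_0$, and $Q'$ has a limit $v$. Moreover, with $\gamma=cQ_0+sv$,
\begin{equation}\label{int}
Q(\tau)=\gamma(\tau)+\int_0^\tau s(\tau-\sigma)\lambda(\sigma)G(Q(\sigma))\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{y}), $y$ is bounded, and $Q$ stays in the compact collision-free set $\{|Q|=1,\ U=\mu\}$. So the solution exists for all $t$. Since $\ddot I=4H+2(2-a)U>2$, the integral $\int dt/I$ converges at $-\infty$. There $y\to0$, and (\ref{y}) gives $y'\to1$. Thus $\lambda\sim\tau^{a-2}$. As $|Q'|^2=B$, we have $Q=Q_0+O(\tau)$ for some $Q_0$.

The function $V(Q)=U(Q)+\frac{a\mu}2(|Q|^2-1)$ has gradient $G$. Along the solution $V=\mu$ and $\langle G,Q\rangle=0$. Differentiating $V$ twice, we find that
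\[
\lambda|G(Q)|^2=-d^2V(Q',Q')
\]
is bounded. Hence $G(Q_0)=0$ and $\lambda G(Q)=O(\tau^{a-1})$. So $Q''$ is integrable at $0$, and (\ref{int}) follows by variation of constants.
\end{proof}

\begin{theorem}
Let $0<a<2$ and $a\ne1$. For any number of bodies, any masses, and any dimension, every solution of positive energy and constant configurational measure is homographic.
\end{theorem}

\begin{proof}
We may assume $B>0$. Put $\delta=Q-\gamma=O(\tau)$. The function $G(\gamma(\tau))$ is analytic at $\tau=0$ and vanishes there. Suppose that it does not vanish identically,\[
G(\gamma(\tau))=g\tau^j+O(\tau^{j+1}),\qquad g\ne0,\quad j\ge1 .
\]
If $\delta=O(\tau^p)$ with $p\ge1$, then $G(Q)=O(\tau^{\min(j,p)})$, and (\ref{int}) gives $\delta=O(\tau^{\min(j,p)+a})$. After finitely many steps we reach $\delta=O(\tau^{j+a})$. Therefore $G(Q)=g\tau^j+o(\tau^j)$ and
\[
\delta=\frac{g\,\tau^{j+a}}{(j+a)(j+a-1)}+o(\tau^{j+a}).
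\]
Taylor's formula gives $\mu=V(\gamma+\delta)=V(\gamma)+\langle G(\gamma),\delta\rangle+O(|\delta|^2)$, so
\[
\mu-V(\gamma(\tau))\sim\frac{|g|^2}{(j+a)(j+a-1)}\,\tau^{2j+a}.
\]
The left side is analytic at $0$, whereas $2j+a$ is not an integer. This contradiction shows that $G(\gamma)\equiv0$.

Now (\ref{int}) shows that the finite quantity $m(\tau)=\sup_{0<\sigma\le\tau}|\delta(\sigma)|/\sigma$ satisfies $m\le K\tau^am$. Hence $Q=\gamma$ for small $\tau$, and $X$ is free there. By Lemma \ref{freelem}, $\Gamma$ is constant for small $\tau$, and by analyticity for all $\tau$.
\end{proof}

\section{Analytic behaviour in complex time}\label{cx}

For $a=1$ the exponent $2j+a$ is an integer, and we need a different argument. It applies to the following situation.

Let $X_k^0\to X_*$, where $\Gamma_*$ is the Gram matrix of a real collision-free configuration, and let $\mu_k\to\mu=U(\Gamma_*)$. Write $F_k$ for $F$ with $\mu_k$ in place of $\mu$, and suppose that
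\[
|LX_k^0|+|F_k(X_k^0)|\le\varepsilon_k,\qquad 0<\varepsilon_k\to0 .
\]
Fix a vertical half-line $\theta=\theta_0\pm i\sigma$, $\sigma\ge0$. Let $\lambda_k$ be holomorphic along it, with $|\lambda_k|\le Ke^{-\sigma}$. Let $X_k$ be germs at $\theta_0$ such that
\[
X_k'=LX_k+\lambda_kF_k(X_k),\qquad U(\Gamma_k)\equiv\mu_k,\qquad X_k(\theta_0)-X_k^0=O(\varepsilon_k).
\]

\begin{lemma}\label{zoom}
For large $k$, $X_k$ continues to any given point of the half-line. If $(X_k-X_k^0)/\varepsilon_k$ converges pointwise on the half-line to $Z$, then $Z=o(e^{2\sigma})$ as $\sigma\to\infty$.
\end{lemma}

\begin{proof}
Put $W_k=X_k-X_k^0$ and $\Lambda=\pm iL$. This operator is diagonalisable with eigenvalues $2,0,-2$. While $X_k$ stays in a fixed small ball about $X_*$, we have
\[
\frac{dW_k}{d\sigma}=\Lambda W_k+R_k,\qquad |R_k|\le K\varepsilon_k+Ke^{-\sigma}|W_k| .
\]
Variation of constants and Gronwall's inequality, applied to $e^{-2\sigma}|W_k|$, give $|W_k|\le K\varepsilon_ke^{2\sigma}$. So there is a fixed $x_0>0$ such that $X_k$ continues, and stays in the ball, as long as $\varepsilon_ke^{2\sigma}\le x_0$. In this range $U(\Gamma_k)=\mu_k$ and $|R_k|\le K\varepsilon_ke^\sigma$.

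Let $\Pi$ be the spectral projection of $\Lambda$ for the eigenvalue $2$. Then $(1-\Pi)W_k=O(\varepsilon_ke^\sigma)$, and the derivative of $e^{-2\sigma}\Pi W_k$ is $O(\varepsilon_ke^{-\sigma})$. Hence, for $\sigma\le\sigma'$ in the range above,
\begin{equation}\label{cauchy}
\big|e^{-2\sigma'}W_k(\sigma')-e^{-2\sigma}W_k(\sigma)\big|\le K\varepsilon_ke^{-\sigma}.
\end{equation}
Dividing by $\varepsilon_k$ and letting $k\to\infty$, we see that $Z_\infty=\lim e^{-2\sigma}Z$ exists. It lies in the range of $\Pi$, so it is determined by its $\Gamma$-component $N$.

Now fix $x\in(0,x_0]$ and define $\sigma_k$ by $\varepsilon_ke^{2\sigma_k}=x$. Take $\sigma'=\sigma_k$ in (\ref{cauchy}), divide by $\varepsilon_k$, and let first $k$ and then $\sigma$ tend to infinity. This gives $W_k(\sigma_k)\to xZ_\infty$. Therefore
\[
U(\Gamma_*+xN)=\mu\qquad\text{for }0<x\le x_0 .
\]
Lemma \ref{indep} with $p_0=1$, together with (\ref{pol}), yields $N=0$. Thus $Z_\infty=0$.
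\end{proof}

\section{Saari's homographic conjecture for positive energy, II}\label{two}

In this section $a=1$ and $H=1/2$. By (\ref{y}) and Lemma \ref{limit},
\begin{equation}\label{y1}
1/\lambda=y=s(\tau)+\mu\,\frac{1-c(\tau)}B .
\end{equation}
Let $Q_0$ be a real central configuration with $|Q_0|=1$ and $U(Q_0)=\mu$. Let $v$ be any complex $d\times(n-1)$ matrix, put $B=\tr v^Tv$, and define $\lambda$ by (\ref{y1}).

On a small disc, the right side of (\ref{int}) defines a contraction for the norm $\sup|Q-Q_0|/|\tau|$. So (\ref{Q}) has a unique holomorphic solution with $Q(0)=Q_0$ and $Q'(0)=v$. Its Taylor coefficients are found recursively and are polynomials in $v$. The same contraction on a real interval shows that each solution in Lemma \ref{limit} coincides with the holomorphic solution that has the same $Q_0$ and $v$.

Call $(Q_0,v)$ \emph{exceptional} if $U(\Gamma)\equiv\mu$ along this solution and $\Gamma$ is not constant. Every Newtonian counterexample of positive energy gives a real exceptional pair, which determines it up to scaling and time translation. For such a pair, $P$, $D$, and $\rho$ will denote the values at $\tau=0$.

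\begin{proposition}\label{bound}
For fixed $\mu$, there is no sequence of exceptional pairs $(Q_k,v_k)$ with $\rho_k\to\infty$ and $|P_k|=O(\rho_k)$.
\end{proposition}

\begin{proof}
Suppose there is one. Rescale with factors $\nu_k$ such that $|\nu_k|/\rho_k$ is bounded away from $0$ and $\infty$. Denote the rescaled initial data by $X_k^0$ and put $\beta_k=B_k/\nu_k^2$. Along a subsequence, $X_k^0\to X_*$ and $\beta_k\to\beta$, with $\Gamma_*$ real and collision-free. We have $F(X_k^0)=0$. By (\ref{y1}), the rescaled coefficient satisfies $|\lambda_k(\theta)|\le2/(|\nu_k|\theta)$ on a fixed small interval $(0,\theta_0]$.

Put $\varepsilon_k=|L_{\beta_k}X_k^0|$, and let $\hat X_k$ be the free solution starting at $X_k^0$. Then $|\hat X_k-X_k^0|\le K\varepsilon_k\theta$. Let $m$ be the supremum of $|X_k-X_k^0|/\theta$ over an initial interval on which $X_k$ stays near $X_*$. It is finite, and variation of constants gives $|X_k-\hat X_k|\le Km\theta/|\nu_k|$. Hence $m\le K\varepsilon_k$ for large $k$. So, if $\theta_0$ is small enough, $X_k$ continues to $[0,\theta_0]$ and
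\begin{equation}\label{near}
|X_k-\hat X_k|\le K\varepsilon_k/|\nu_k|\qquad\text{on }[0,\theta_0].
\end{equation}
In particular $\varepsilon_k>0$, since $\Gamma_k$ is not constant. Also, $U=\mu$ along the free solution starting at $X_*$. By Lemma \ref{freelem}, $S_*=0$ and $D_*=\beta\Gamma_*$, so $\varepsilon_k\to0$. By the choice of $\nu_k$, the matrices $S_*$ and $D_*$ do not both vanish. Thus $\beta\ne0$.

It follows that $\nu_k=\sqrt{B_k}$ is an admissible choice, and we now make it. Then $\beta_k=1$ and
\[
\lambda_k(\theta)=\frac1{\sin\theta\,\big(\nu_k+\mu\tan(\theta/2)\big)} .
\]
On both vertical half-lines from $\theta_0$ we therefore have $|\lambda_k|\le Ke^{-\sigma}/|\nu_k|$.

Along a subsequence, $LX_k^0/\varepsilon_k$ tends to a unit vector $\ell=\ell_++\ell_-$ in the range of $L$, where $L\ell_\pm=\pm2i\ell_\pm$. By (\ref{near}) and continuous dependence, $(X_k-X_k^0)/\varepsilon_k$ converges on both half-lines to
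\[
Z(\theta)=\frac{e^{2i\theta}-1}{2i}\,\ell_+-\frac{e^{-2i\theta}-1}{2i}\,\ell_- .
\]
Lemma \ref{zoom} gives $\ell_+=\ell_-=0$, a contradiction.
\end{proof}

\begin{theorem}
For any Newtonian $n$-body problem there is a constant $\kappa$, depending only on the masses and the dimension, such that every solution with constant configurational measure and $HB>\kappa$ is homographic. In particular, in the plane and in space the conjecture holds whenever $H|C|^2>\kappa$.
\end{theorem}

\begin{proof}
The function $U$ is smooth and semialgebraic on the collision-free part of the unit sphere. So it has finitely many critical values, and $\mu$ is one of them by Lemma \ref{limit}. For real $v$ we have $|P|\le\sqrt B\le K\rho$. By Proposition \ref{bound}, $B$ is therefore bounded on the set of real exceptional pairs. Since $HB$ is invariant under scaling, the theorem follows for some $\kappa>0$.
\end{proof}

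\begin{theorem}
Consider the Newtonian $n$-body problem in the plane or in space, with any masses, and a central configuration $Q_0$. Up to isometries, scaling, and time translation, at most finitely many non-homographic solutions of positive energy and constant configurational measure satisfy $q/\sqrt I\to Q_0$ as $t\to-\infty$.

Consequently, if there are finitely many classes of central configurations, there are at most finitely many counterexamples of positive energy, up to the same symmetries.
\end{theorem}

\begin{proof}
For fixed $Q_0$, the complex matrices $v$ for which $(Q_0,v)$ is exceptional form the difference of two algebraic sets. By Chevalley's theorem, the image of this set under $v\mapsto(P,D)$ is constructible. It is bounded by Lemma \ref{dim} and Proposition \ref{bound}, and a bounded constructible subset of a complex affine space is finite. Two real matrices $v$ with the same $(P,D)$ differ by an orthogonal map that fixes $Q_0$. This proves the first assertion, and Lemma \ref{limit} gives the second.
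\end{proof}

The finiteness hypothesis holds for four bodies with any masses \cite{HM}, the only non-planar central configuration being the regular tetrahedron. It also holds for five bodies in the plane with generic masses \cite{AK}, and the preprint \cite{GF} obtains it in the plane for generic masses and every $n$. Whenever it holds, the conjecture is true for $H>0$ outside a finite set of values of $H|C|^2$.

\section{General results}\label{gen}

We now drop the assumption $H>0$. For $a=1$ and $B>0$, equations (\ref{y}) give
\[
y=\frac\mu B\Big(1+\eta\cos(\sqrt B\,\tau-\varphi)\Big),\qquad \eta=\sqrt{1+2HB/\mu^2}.
\]
We call $\eta$ the \emph{eccentricity}, also when $B=0$. Thus $\eta=0$ means that $I$ is constant, and $\eta=1$ means that $HB=0$.

\begin{theorem}
Consider the Newtonian $n$-body problem with any masses, in any dimension. Every point of a homographic solution of eccentricity $\eta\ne0,1$ has a neighbourhood in phase space such that all solutions of constant configurational measure starting in it are homographic.
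\end{theorem}

\begin{proof}
By scaling we take $B=1$ for all solutions involved, and we write $\theta=\tau$, with $\theta=0$ at the initial time.

We first recall why the given homographic solution has a central configuration (cf.\ \cite{AC}). Along it, $\Gamma$ and $M$ are constant, $S=0$, and $\tr M\Gamma=0$. By (\ref{X}), $\tr MD$ is constant and equal to $\lambda\tr(M\Gamma M)=\lambda|G|^2$. Since $\lambda$ varies, $G=0$. Then $S'=0$ gives $D=\Gamma$. So the initial value $X_*$ satisfies $LX_*=F(X_*)=0$.

Suppose there are non-homographic solutions with constant measures $\mu_k$ whose initial data tend to the given point. Put $X_k^0=X_k(0)$ and
\[
\varepsilon_k=|LX_k^0|+|F_k(X_k^0)| .
\]
Then $\varepsilon_k\to0$, and $\varepsilon_k>0$ because $X_k$ is not constant. Along a subsequence, $LX_k^0/\varepsilon_k\to\ell$ and $F_k(X_k^0)/\varepsilon_k\to\phi$, where $|\ell|+|\phi|=1$. We will show that $\ell=\phi=0$.

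Along any complex path from $0$ that avoids the poles of $\lambda$, the solution $X_k$ continues for large $k$, and $(X_k-X_k^0)/\varepsilon_k$ tends to the solution of
\begin{equation}\label{lin}
Z'=LZ+\ell+\lambda(JZ+\phi),\qquad Z(0)=0,\qquad J=dF(X_*).
\end{equation}
Since $\eta\ne0$, Lemma \ref{zoom} applies. It shows that every branch of $Z$ is $o(e^{2|\operatorname{Im}\theta|})$ on vertical half-lines that avoid the poles.

Define linear maps
\[
\tilde L(Z,z)=(LZ+z\ell,0),\qquad \tilde J(Z,z)=(JZ+z\phi,0),\qquad z\in\mathbb C.
\]
As $\ell$ lies in the range of $L$, the map $\tilde L$ is diagonalisable with eigenvalues $0,\pm2i$. The map $\tilde J$ is nilpotent, being strictly triangular for the order $z,\Gamma,P,D$. In the variable $\zeta=e^{i\theta}$, the function $Y=(Z,1)$ solves
\begin{equation}\label{fuchs}
i\zeta\,\frac{dY}{d\zeta}=(\tilde L+\lambda\tilde J)Y .
\end{equation}
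Because $\eta\ne0,1$, the rational function $\lambda(\zeta)$ vanishes at $0$ and $\infty$ and has two simple poles. So (\ref{fuchs}) is Fuchsian. Its residues have eigenvalues $0,\pm2$ at $\zeta=0,\infty$ and are nilpotent at the other two singular points. In particular, all local monodromies are unipotent.

Let $\mathcal V$ be the span of all branches of $Y$, with basis $Y_1,\dots,Y_p$. Near a singular point, the leading term of a solution is a power of the local coordinate times a polynomial in its logarithm, and the exponent is an eigenvalue of the residue. We have excluded the exponent $-2$ for the elements of $\mathcal V$. Hence they grow at most like powers of a logarithm at all four points. The product $Y_1\wedge\dots\wedge Y_p$ is single-valued, because the local monodromies have determinant $1$ on $\mathcal V$. Its singularities are therefore removable, and it is a non-zero constant.

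Thus the subspace $E$ spanned by the vectors $Y_j(\zeta)$ does not depend on $\zeta$. Since $\lambda$ is not constant, $E$ is invariant under both $\tilde L$ and $\tilde J$, and $\mathcal V$ is the space of all $E$-valued solutions. Suppose $\tilde L$ had an eigenvalue $2i$ or $-2i$ on $E$. Then at $0$ or at $\infty$ the largest eigenvalue of the residue on $E$ would be $2$. The Frobenius method would give a non-zero element of $\mathcal V$ vanishing there to second order, and the exterior product would tend to zero. This is impossible, so $\tilde L=0$ on $E$.

This means that $LZ+\ell\equiv0$. At $\theta=0$ we get $\ell=0$, and then (\ref{lin}) gives $L\phi=0$. The $\Gamma$-component of $\phi$ is zero, so its $D$-component is zero and its $P$-component
\[
\phi_P=-\lim\Gamma_k^0M_k^0/\varepsilon_k
\]
is antisymmetric. Now, if $\Gamma$ is real and positive semidefinite and $M$ is symmetric, then $|\Gamma M|\le|\Gamma M+M\Gamma|$, as one sees in an orthonormal eigenbasis of $\Gamma$. Hence $|\phi_P|\le|\phi_P+\phi_P^T|=0$. So $\phi=0$, a contradiction.
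\end{proof}

Our last result concerns non-central configurations. It places no restriction on the energy, and it includes the solutions with constant moment of inertia.

\begin{theorem}
Let $0<a<2$, and let $Q_0$ be a non-central collision-free configuration of $n$ bodies in the plane or in space. Up to orthogonal maps that fix $Q_0$, only finitely many initial velocities at $Q_0$ produce a solution of constant configurational measure.
\end{theorem}

\begin{proof}
By scaling we take $|Q_0|=1$, so that $\mu=U(Q_0)$ and $y(0)=1$. The initial velocity is $v-hQ_0$, where $v=Q'(0)$ and $h=y'(0)$.

Allow $v$ and $h$ to be complex, put $P=Q_0^Tv$, $D=v^Tv$, $B=\tr D$, and solve (\ref{X}) together with the first equation in (\ref{y}). The Taylor coefficients of $U(\Gamma)$ are polynomials in $(v,h)$. So the triples $(P,D,h)$ obtained in this way with $U(\Gamma)\equiv\mu$ form a constructible set. As in Theorem 3, it suffices to show that this set is finite.

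Otherwise it contains a branch at infinity of an algebraic curve. On this branch $P,D,h$ are convergent Laurent series in a parameter $\xi$, and all limits below are for $\xi\to0^+$. By Lemma \ref{dim}, $|P|\le K\rho$, so $\rho+|h|\to\infty$. Rescale with a factor $\nu$ that is a Puiseux series in $\xi$, with $|\nu|$ comparable to $\rho+|h|$. With $\tilde B=B/\nu^2$, the equations become
\[
X'=L_{\tilde B}X+\nu^{-2}y^{a-2}F(X),\qquad y''+\tilde By=\nu^{-2}a\mu y^{a-1}.
\]
The rescaled data $X(0),\tilde B,h/\nu$ have limits $X_*,\beta,h_*$. On a fixed disc, $y$ tends to the solution $y_*$ of $y_*''+\beta y_*=0$ with $y_*(0)=1$ and $y_*'(0)=h_*$, while $X$ tends to a free solution with constant $U$. By Lemma \ref{freelem}, $S_*=0$, $D_*=\beta\Gamma_0$, and this free solution is the constant $X_*$.

Let $\hat X$ be the free solution with the same initial data as $X$, and put $\lambda_*=y_*^{a-2}$. Then $\nu^2(X-\hat X)\to Z$, where $Z'=L_\beta Z+\lambda_*F(X_*)$. Since $U(\Gamma)=\mu$, we obtain
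\begin{equation}\label{T}
\nu^2\big(U(\hat\Gamma)-\mu\big)\to T:=\tfrac12\tr(AZ_\Gamma).
\end{equation}
Here and below, $A$ and $M$ are evaluated at $\Gamma_0$. Eliminating the other components of $Z$, we find
\[
Z_\Gamma'''+4\beta Z_\Gamma'=-\lambda_*'(\Gamma_0M+M\Gamma_0)-2\lambda_*(MP_*+P_*^TM).
\]
The matrices $A$ and $M$ commute, $P_*$ is antisymmetric, and $\tr(AM\Gamma_0)=|G(Q_0)|^2$. Therefore
\begin{equation}\label{T3}
T'''+4\beta T'=-|G(Q_0)|^2\,\lambda_*',\qquad G(Q_0)\ne0 .
\end{equation}

On the other hand, the rescaled matrices $S(0)$ and $D(0)-\tilde B\Gamma_0$ are Puiseux series that tend to zero, so they are bounded by a negative power of $|\nu|$. By (\ref{freeG}) and Taylor's formula, $U(\hat\Gamma)$ differs by $o(|\nu|^{-2})$ from a polynomial of bounded degree in $cs$ and $s^2$. There are two cases.

If $\beta=0$, then $S_*=D_*=0$, so $h_*\ne0$. Also $\tilde B$ is bounded by a negative power of $|\nu|$. Hence $U(\hat\Gamma)$ is, up to $o(|\nu|^{-2})$, a polynomial of bounded degree in $\theta$. By (\ref{T}), $T$ is a polynomial. This contradicts (\ref{T3}), since $\lambda_*=(1+h_*\theta)^{a-2}$.

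If $\beta\ne0$, we may take $\nu=\sqrt B$, so that $\tilde B=1$. Then $T$ is a trigonometric polynomial in $2\theta$, and by (\ref{T3}) so is $\lambda_*'$. In particular $y_*=\cos\theta+h_*\sin\theta$ has no complex zero, which forces $y_*=e^{\pm i\theta}$. But then $\lambda_*=e^{\pm i(a-2)\theta}$, and $a-2$ is not an even integer. This contradiction ends the proof.
\end{proof}

\end{document}
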